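\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3.5cm]{geometry}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\bi}{\bm{i}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bn}{\bm{n}}
\newcommand{\be}{\bm{e}}
\newcommand{\one}{\bm{1}}
\newcommand{\imd}{\preccurlyeq}
\newcommand{\smd}{\succcurlyeq}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\pr}[1]{\left(#1\right)}
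\newcommand{\ens}[1]{\left\{#1\right\}}

\title[An exponential inequality for orthomartingales]{A short proof of
Giraudo's exponential inequality for orthomartingale difference random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Giraudo's exponential inequality for
orthomartingales, using one truncation and Doob's $\mathbb L^p$ inequality.
The proof yields explicit constants and removes the logarithmic factor from
the original bound.
\end{abstract}

\maketitle

\section{Statement of the inequality}

\subsection{Goal and background}

Many limit theorems for random fields rest on a tail bound for the maximum of
the partial sums over rectangles. For orthomartingale differences, Giraudo
\cite[Theorem~1.6]{G23} bounded this tail by an exponential term plus an
integral of the tail of one increment. He deduced rates in the law of large
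numbers and an invariance principle in H\"older spaces. Our goal is a simpler
proof of his inequality.

The original proof is an induction on the dimension, carried out on tail
probabilities. It starts from a one-dimensional inequality, which itself
combines an exponential bound of Fan, Grama and Liu \cite{FGL} with a theorem
on convex ordering. The induction step composes three tail estimates whose
parameters depend on the variables of integration. This leads to a triple
integral and costs two powers of a logarithm per dimension. We know of no
other proof. The later inequality for Banach-valued fields in \cite{GB} is
also obtained by induction on tails; it is of polynomial type and has
logarithmic factors as well.

Here we truncate the field once, before any induction, and apply the same
moment inequality to the two pieces: with a large exponent for the bounded
piece, and with exponent $2$ for the remainder. The induction then concerns
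only $\mathbb L^p$-norms, and each step multiplies the bound by a constant.
The only martingale inequality that we use without proof is Doob's.

The ingredients are known, and our contribution is to observe that together
they give the full inequality, in a stronger form. For sequences, Lesigne and
Voln\'y \cite{LV} split the increments into a bounded part, treated by Azuma's
inequality, and a remainder, estimated in $\mathbb L^2$. We follow their
scheme. The projections that recenter the truncated field are standard
\cite{VW}, and truncation is mentioned in \cite{GB} as a route to laws of
large numbers for orthomartingales. The moment inequality combines those of
Rio \cite{Rio} and Cairoli \cite{Cai}. Without the maximum, it appears in El
Machkouri and Giraudo \cite[Proposition~1 and Remark~4]{EG}, who deduce
exponential bounds when the increments are bounded or have exponential
moments. We include its proof.

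Subsection~\ref{subsec:statement} contains the definitions and the inequality.
Section~\ref{sec:LLN} applies it to the law of large numbers, and
Section~\ref{sec:proofs} gives the proofs.

\subsection{The exponential inequality for orthomartingales}
\label{subsec:statement}

For $\bi,\bj\in\Z^d$, write $\bi\imd\bj$ when $i_q\leq j_q$ for
$1\leq q\leq d$, and let $\min\ens{\bi,\bj}$ be the coordinatewise minimum.
Let $\be_1,\dots,\be_d$ be the canonical basis, $\one=(1,\dots,1)$ and
$\abs{\bn}=n_1\cdots n_d$.

\begin{Definition}
Let $(\F_{\bi})_{\bi\in\Z^d}$ be a family of sub-$\sigma$-algebras of a
probability space, nondecreasing for $\imd$, and put
$\E_{\bi}=\E[\,\cdot\mid\F_{\bi}]$. The family is a commuting filtration if
$\E_{\bj}\E_{\bi}=\E_{\min\ens{\bi,\bj}}$ on $\mathbb L^1$ for all
$\bi,\bj\in\Z^d$.
\end{Definition}

\begin{Definition}
Given a commuting filtration, a real random field
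$X=(X_{\bi})_{\bi\in\Z^d}$ is an orthomartingale difference random field if
every $X_{\bi}$ is integrable, $\F_{\bi}$-measurable and satisfies
$\E_{\bi-\be_q}X_{\bi}=0$ for $1\leq q\leq d$.
\end{Definition}

\begin{Example}\label{ex:iid}
A centered i.i.d.\ field has this property for the commuting filtration
$\F_{\bi}=\sigma(X_{\bj},\bj\imd\bi)$.
\end{Example}

For $\bn\smd\one$ and $t>0$, set
\[
 S_{\bn}=\sum_{\one\imd\bi\imd\bn}X_{\bi},\qquad
 M_{\bn}(X)=\max_{\one\imd\bk\imd\bn}\abs{S_{\bk}},\qquad
 G(t)=\sup_{\bi\in\Z^d}\PP\ens{\abs{X_{\bi}}>t}.
\]

\begin{Theorem}\label{thm:main}
Let $X$ be an orthomartingale difference random field indexed by $\Z^d$,
$d\geq1$, and let $C_d=(2e\,8^{d/2})^{-1}$. For all $\bn\smd\one$ and all
$x,y>0$,
\begin{equation}\label{eq:main}
 \PP\ens{M_{\bn}(X)>x\abs{\bn}^{1/2}}
 \leq e^2\exp\pr{-\pr{\frac xy}^{2/d}}
 +4^{-d}\int_1^\infty G(C_dyu)\,u\,du.
\end{equation}
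\end{Theorem}

\begin{Remark}
Theorem~1.6 of \cite{G23} assumes that $S_{\bn}$ and
$\sum_{\one\imd\bi\imd\bn}X_{\bi+\bk}$ have the same law for all
$\bn\smd\one$ and $\bk\in\Z^d$. It bounds the left-hand side of
\eqref{eq:main} by
\begin{equation}\label{eq:original}
 A_d\exp\pr{-\pr{\frac xy}^{2/d}}
 +B_d\int_1^\infty\PP\ens{\abs{X_{\one}}>C_dyu}\,
 u\pr{\log(1+u)}^{2d}du
\end{equation}
for some constants depending only on $d$. Taking $\bn=\one$ in that assumption
gives $G(t)=\PP\ens{\abs{X_{\one}}>t}$. Moreover,
$(\log(1+u))^{2d}\geq(\log2)^{2d}\geq4^{-d}$ for $u\geq1$. Hence
Theorem~\ref{thm:main} gives the bound \eqref{eq:original} with $A_d=e^2$,
$B_d=1$ and $C_d$ as above. It also shows that the logarithm can be dropped,
a question left open in \cite[Remark~1.9]{G23}.
\end{Remark}

\begin{Remark}
The exponent $2/d$ is optimal by \cite[Remark~1.8]{G23}. The weight $u$ is
optimal too. Suppose that \eqref{eq:main} held with some positive constants
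$A,B,C$ in place of $e^2,4^{-d},C_d$, and with a locally bounded weight
$w\geq0$ such that $w(u)=o(u)$ as $u\to\infty$. In Example~\ref{ex:iid}, let
$X_{\bi}$ take each of the values $\pm t$ with probability $1/(2t^2)$ and
vanish otherwise, where $t>\max\ens{1,Cy}$. With $x=1$, the central limit
theorem would give, for a standard normal variable $\xi$,
\[
 \PP\ens{\abs{\xi}>1}\leq A\exp\pr{-y^{-2/d}}
 +\frac{B}{t^2}\int_1^{t/(Cy)}w(u)\,du .
\]
Letting $t\to\infty$ and then $y\to0$ yields a contradiction.
\end{Remark}

\section{Application to the law of large numbers}\label{sec:LLN}

As an illustration, we recover the rate of \cite[Theorem~2.1]{G23} (see also
\cite[Remark~4]{EG}), with explicit constants and no invariance assumption.

\begin{Theorem}\label{thm:LLN}
Let $X$ be an orthomartingale difference random field indexed by $\Z^d$, and
let $\gamma>0$. If $G(s)\leq2\exp(-s^\gamma)$ for all $s>0$, then for all
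$\bn\smd\one$ and $x>0$,
\[
 \PP\ens{M_{\bn}(X)>x\abs{\bn}}
 \leq K_\gamma\exp\pr{-\pr{C_d^2x^2\abs{\bn}}^{\gamma/(2+d\gamma)}},
\]
where $K_\gamma=e^2+\int_1^\infty u\,e^{1-u^\gamma}du$.
\end{Theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

We first prove the moment inequality, then split the field and apply the
inequality to each piece. We use Doob's inequality in the following form
\cite[Chapter~VII, Theorem~3.4]{Doob}: if $p>1$ and $(R_\ell)_{\ell=1}^N$ is a
nonnegative submartingale, then
\begin{equation}\label{eq:Doob}
 \norm{\max_{1\leq\ell\leq N}R_\ell}_p\leq\frac p{p-1}\norm{R_N}_p .
\end{equation}

The first lemma is due to Rio \cite[Theorem~2.1]{Rio}. The proof by
differentiating the squared norm is the scalar case of an argument used in
\cite{BCL,RX}.

\begin{Lemma}\label{lem:Rio}
If $p\geq2$ and $(D_\ell)_{\ell=1}^N$ is a martingale difference sequence in
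$\mathbb L^p$, then
\[
 \norm{D_1+\dots+D_N}_p^2\leq(p-1)\sum_{\ell=1}^N\norm{D_\ell}_p^2 .
\]
\end{Lemma}

\begin{proof}
Adding one term at a time, it suffices to show that
$\norm{U+V}_p^2\leq\norm U_p^2+(p-1)\norm V_p^2$ whenever
$U,V\in\mathbb L^p$ and $\E[V\mid U]=0$. This is clear if $U=0$ almost surely.
Otherwise, $f(t)=\E\abs{U+tV}^p$ satisfies $f(t)\geq f(0)>0$ by the conditional
Jensen inequality. By dominated convergence, $f$ is of class $C^2$ and
$f'(0)=p\,\E[\abs U^{p-2}UV]=0$. H\"older's inequality gives
\[
 f''(t)=p(p-1)\,\E\big[\abs{U+tV}^{p-2}V^2\big]
 \leq p(p-1)f(t)^{1-2/p}\norm V_p^2 .
\]
Since $2/p\leq1$, the function $g=f^{2/p}$ satisfies
$g''\leq\frac2pf^{2/p-1}f''\leq2(p-1)\norm V_p^2$. As $g'(0)=0$, Taylor's
formula yields $g(1)\leq g(0)+(p-1)\norm V_p^2$.
\end{proof}

\begin{Lemma}\label{lem:moment}
If $p\geq2$ and $X$ is an orthomartingale difference random field indexed by
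$\Z^d$ whose terms belong to $\mathbb L^p$, then
\[
 \norm{M_{\bn}(X)}_p^2\leq(2p)^d\sum_{\one\imd\bi\imd\bn}\norm{X_{\bi}}_p^2 .
\]
\end{Lemma}

\begin{proof}
We use induction on $d$, starting from $d=0$, where a field is a single random
variable and the two sides are equal. Let $d\geq1$ and write $\bn=(\bn',N)$,
with primed indices in $\Z^{d-1}$. If $j_q<i_q$ for some $q$, then
$\min\ens{\bi,\bj}\imd\bi-\be_q$, and so
\[
 \E_{\bj}X_{\bi}=\E_{\bj}\E_{\bi}X_{\bi}=\E_{\min\ens{\bi,\bj}}X_{\bi}=0.
\]
This has two consequences. First, for $\bi'\imd\bn'$, the sequences
$(X_{(\bi',\ell)})_\ell$ are martingale differences for the common filtration
$(\F_{(\bn',\ell)})_\ell$. Hence
$R_\ell=\max_{\one\imd\bk'\imd\bn'}|S_{(\bk',\ell)}|$, a maximum of absolute
values of martingales, is a submartingale. Second,
$X'_{\bi'}=\sum_{\ell=1}^NX_{(\bi',\ell)}$ defines an orthomartingale
difference random field for the commuting filtration
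$(\F_{(\bi',N)})_{\bi'}$.

We have $M_{\bn}(X)=\max_{1\leq\ell\leq N}R_\ell$ and $R_N=M_{\bn'}(X')$.
Applying \eqref{eq:Doob} and the induction hypothesis, and then
Lemma~\ref{lem:Rio} to each $X'_{\bi'}$, we get
\[
 \norm{M_{\bn}(X)}_p^2
 \leq\frac{p^2(2p)^{d-1}}{(p-1)^2}
 \sum_{\one\imd\bi'\imd\bn'}\norm{X'_{\bi'}}_p^2
 \leq\frac{p^2(2p)^{d-1}}{p-1}\sum_{\one\imd\bi\imd\bn}\norm{X_{\bi}}_p^2 .
\]
The lemma follows, because $p^2/(p-1)\leq2p$ for $p\geq2$.
\end{proof}

We now prove \eqref{eq:main}. Put
\[
 p=(x/y)^{2/d},\qquad a=C_dy=\frac{x}{2e\,(8p)^{d/2}},\qquad
 I=\int_1^\infty G(au)\,u\,du .
\]
We may assume that $p\geq2$ and $I<\infty$, since otherwise the right-hand
side of \eqref{eq:main} exceeds $1$.

\medskip
\noindent\emph{Step 1: splitting the field.} Consider the operators
\[
 P_{\bi}=\prod_{q=1}^d\pr{\mathrm{Id}-\E_{\bi-\be_q}},\qquad\bi\in\Z^d .
\]
Each factor fixes $X_{\bi}$, preserves $\F_{\bi}$-measurability, is an
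orthogonal projection on $\mathbb L^2$, and has norm at most $2$ on
$\mathbb L^\infty$. The factors commute, so $\E_{\bi-\be_q}P_{\bi}=0$ for
every $q$. Therefore, with $\tau(s)=\max\ens{-a,\min\ens{s,a}}$, the formulas
\[
 Y_{\bi}=P_{\bi}\pr{\tau(X_{\bi})},\qquad
 Z_{\bi}=P_{\bi}\pr{X_{\bi}-\tau(X_{\bi})}
\]
define two orthomartingale difference random fields with $X=Y+Z$. They satisfy
$\norm{Y_{\bi}}_\infty\leq2^da$ and
\[
 \norm{Z_{\bi}}_2^2\leq\E\big[(\abs{X_{\bi}}-a)_+^2\big]
 =2\int_a^\infty(t-a)\,\PP\ens{\abs{X_{\bi}}>t}dt\leq2a^2I .
\]

\medskip
\noindent\emph{Step 2: the bounded part.} Let $\lambda=x\abs{\bn}^{1/2}/2$.
Lemma~\ref{lem:moment} gives
\[
 \norm{M_{\bn}(Y)}_p\leq(2p)^{d/2}\,2^da\abs{\bn}^{1/2}
 =(8p)^{d/2}a\abs{\bn}^{1/2}=\lambda/e .
\]
By Markov's inequality,
\begin{equation}\label{eq:Y}
 \PP\ens{M_{\bn}(Y)>\lambda}\leq e^{-p}.
\end{equation}

\medskip
\noindent\emph{Step 3: the remainder.} Markov's inequality and
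Lemma~\ref{lem:moment}, now with exponent $2$, give
\begin{equation}\label{eq:Z}
 \PP\ens{M_{\bn}(Z)>\lambda}
 \leq\frac{4^d\abs{\bn}\cdot2a^2I}{\lambda^2}
 =\frac{2I}{e^2(2p)^d}\leq4^{-d}I .
\end{equation}
Since $M_{\bn}(X)\leq M_{\bn}(Y)+M_{\bn}(Z)$, adding \eqref{eq:Y} and
\eqref{eq:Z} proves \eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:LLN}}

Let $t=(C_d^2x^2\abs{\bn})^{\gamma/(2+d\gamma)}$. Since $K_\gamma\geq e^2$, we
may assume that $t\geq1$. Apply \eqref{eq:main} with $x\abs{\bn}^{1/2}$ in
place of $x$ and with $y=t^{1/\gamma}/C_d$. Then
$x\abs{\bn}^{1/2}/y=t^{d/2}$, so the first term equals $e^2e^{-t}$. For
$u\geq1$ we have $(t-1)(u^\gamma-1)\geq0$, whence
\[
 G(C_dyu)\leq2\exp(-tu^\gamma)\leq2e^{-t}e^{1-u^\gamma}.
\]
As $2\cdot4^{-d}\leq1$, the second term is at most $(K_\gamma-e^2)e^{-t}$.
\qed

\end{document}
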